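\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Theorem}[1]{\par\medskip\noindent\textbf{Theorem #1.}\ \itshape}{\par\medskip}

\newcommand{\sln}[1]{\mathfrak{sl}_{#1}\mathbb{C}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\tst}{\mathfrak{t}^*}
\newcommand{\tope}{\mathfrak{c}}
\newcommand{\conv}{\mathrm{conv}}

\title{A zonotope proof of polynomiality for the multiplicities of $\sln{k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Billey, Guillemin and Rassart that the weight multiplicities of $\sln{k}$ are polynomial, jointly in the highest weight and the weight, on the closed cones of a chamber complex. We show that each term of Kostant's formula is already polynomial on the closed regions of a linear arrangement, because its $\delta$-shift is absorbed by the zonotope of the positive roots. The proof uses no polytopal model, no quasipolynomiality theorem and no symplectic geometry. The same method locates the walls of the weight diagrams and produces the linear factors of the weight polynomials.
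\end{abstract}

\section{Introduction}

The multiplicity $m_\lambda(\beta)$ of a weight $\beta$ in the irreducible representation of $\sln{k}$ with highest weight $\lambda$ is a Kostka number. Kostant's formula writes it as an alternating sum of $k!$ values of a piecewise polynomial function. The arguments are displaced by the vectors $\sigma\delta-\delta$, where $\delta$ is half the sum of the positive roots, so the pieces that the formula suggests are not cones. Billey, Guillemin and Rassart proved that closed cones can nevertheless be used \cite[Theorem 5.1]{BGR}. We regard this as the main theorem of their paper, and prove it in the following form. The complexes $\mathcal{T}^{(k)}$ and $\mathcal{C}^{(k)}$ are theirs, and are recalled in Sections~\ref{sec:regions} and~\ref{sec:single}.

\begin{Theorem}{\ref{thm:main}}
On every closed cone of $\mathcal{T}^{(k)}$ or $\mathcal{C}^{(k)}$, the multiplicity $m_\lambda(\beta)$ is given by a polynomial in $(\lambda,\beta)$ of total degree at most $\binom{k-1}{2}$.
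\end{Theorem}

The bound on the total degree implies the separate bounds on the degrees in $\lambda$ and $\beta$ stated in \cite{BGR}.

The original proof has three stages. Gelfand-Tsetlin diagrams and the structure theorem for vector partition functions \cite{Sturmfels} give quasipolynomials on closed cones. Duistermaat-Heckman theory and the theorem that quantization commutes with reduction \cite{Meinrenken,Vergne} identify the domains in each weight diagram. Finally, a comparison with Kostant's formula on large balls, inside the regions of a shifted arrangement, removes the periodicity. Rassart \cite{Rassart} treated Littlewood-Richardson coefficients in a similar way. The shortest later arguments we know, by Thawinrak \cite{Thawinrak} and Alexandersson \cite{Alexandersson}, work along one ray at a time. They show that the function is eventually polynomial on the ray, and they still need a polytopal model and Ehrhart's theorem to reach its first points.

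We work with Kostant's formula alone. Each polynomial piece of the Kostant partition function remains valid a little beyond its cone, by a margin equal to the zonotope of the positive roots (Lemma~\ref{lem:DM}). Our main observation is that the inequalities placing $\beta$ in the permutahedron of $\lambda$ force every $\delta$-shift to stay within this margin (Proposition~\ref{prop:closed}). The shifts can therefore be ignored when choosing the polynomial for each term. A term that changes its polynomial away from the walls of $\mathcal{T}^{(k)}$ can be made to vanish by permuting the coordinates of $\beta$ (Lemma~\ref{lem:glue}), and this replaces the symplectic geometry. The whole proof is in Sections~\ref{sec:zonotope} and~\ref{sec:poly}. It quotes only Kostant's formula, the Weyl symmetry of the multiplicities and the inequalities defining a permutahedron.

Lemma~\ref{lem:DM} is not new. It is the type $A$ case of a theorem of Dahmen and Micchelli \cite{DM}, which was refined by Szenes and Vergne \cite{SV1} and reproved by De Concini, Procesi and Vergne \cite{DPV}. We prove it in full from the standard deletion recurrence, which is also the tool of \cite[Lemma 2.3]{Alexandersson}. The closest precedent we know for Proposition~\ref{prop:closed} is a remark of Szenes and Vergne \cite[Section 1.3]{SV2} that, for a torus action, polynomiality along a ray holds for each fixed point contribution separately.

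We also recover the four other theorems announced in the introduction of \cite{BGR}. Their Theorem 2.1, which writes $m_\lambda(\beta)$ as one partition function, is Theorem~\ref{thm:single} below. Their Theorem 3.2, on the domains in a weight diagram, is Corollary~\ref{cor:domains}. Their Theorems 6.2 and 6.5, on linear factors, follow for generic $\lambda$ from Theorem~\ref{thm:factors}.

\subsection{Weights and permutahedra in type $A_{k-1}$}

Fix $k\geq2$. We write $[r]=\{1,\ldots,r\}$, and $x_U=\sum_{i\in U}x_i$ for a vector $x$ and a set of indices $U$. Roots and weights lie in $\tst=\{x\in\mathbb{R}^k : x_{[k]}=0\}$. The positive roots are $\Delta_+=\{e_i-e_j : i<j\}$, the simple roots are $\alpha_i=e_i-e_{i+1}$, and $\delta=\frac12\sum_{\alpha\in\Delta_+}\alpha$ has decreasing coordinates. The group $\Sk$ permutes coordinates, with $(\sigma x)_U=x_{\sigma^{-1}(U)}$. Let $\Lambda_R$ and $\Lambda_W$ be the root and weight lattices. As in \cite{BGR}, multiplicities are considered on the lattice
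\[
\Upsilon=\{(\lambda,\beta)\in\Lambda_W^2 : \lambda-\beta\in\Lambda_R\},
\]
off which they vanish. They are unchanged when the coordinates of $\beta$ are permuted.

For $X\subseteq\Delta_+$ and $v\in\Lambda_R$, let $K_X(v)$ count the expressions of $v$ as a nonnegative integer combination of $X$, and put $K=K_{\Delta_+}$. Kostant's formula \cite{Kostant} states that, for $(\lambda,\beta)\in\Upsilon$ with $\lambda$ dominant,
\begin{equation}\label{eq:kostant}
m_\lambda(\beta)=\sum_{\sigma\in\Sk}\mathrm{sgn}(\sigma)\,K(v_\sigma),
\qquad v_\sigma=\sigma(\lambda+\delta)-(\beta+\delta)\in\Lambda_R .
\end{equation}

Rado's theorem \cite{Rado} states that $x\in\mathbb{R}^n$ lies in the convex hull of the permutations of $\mu\in\mathbb{R}^n$ if and only if
\begin{equation}\label{eq:rado}
x_{[n]}=\mu_{[n]}\qquad\text{and}\qquad x_I\leq\max_{|J|=|I|}\mu_J\quad\text{for all }I\subseteq[n].
\end{equation}
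So the real pairs $(\lambda,\beta)$ with $\lambda$ dominant and $\beta$ in the permutahedron $\conv(\Sk\cdot\lambda)$ form the full-dimensional polyhedral cone
\begin{equation}\label{eq:T}
T=\{(\lambda,\beta)\in\tst\times\tst : \lambda_1\geq\cdots\geq\lambda_k,\ \ \beta_U\leq\lambda_1+\cdots+\lambda_{|U|}\text{ for all }U\}.
\end{equation}

\subsection{Regions and walls}\label{sec:regions}

Let $U,V$ be nonempty proper subsets of $[k]$ of the same size. Put $\gamma_{U,V}=\beta_U-\lambda_V$, and let $H_{U,V}\subset\tst\times\tst$ be the hyperplane where this form vanishes. The only other pair giving the same hyperplane is the pair of complements $(U^c,V^c)$.

\begin{definition}
A \emph{region} is a connected component of the complement of all the $H_{U,V}$ in $\{(\lambda,\beta) : \lambda_1>\cdots>\lambda_k\}$. It is \emph{inner} if it lies in $T$. The \emph{wall} in $H_{U,V}$ is the closed cone
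\[
\Sigma_{U,V}=\bigl\{(\lambda,\beta)\in T : \beta\in\conv\{\sigma\lambda : \sigma(V)=U\}\bigr\},
\]
and $\Sigma$ is the union of the walls.
\end{definition}

Regions are open convex cones. By \eqref{eq:T}, a region is either inner or disjoint from $T$, and the closures of the inner regions cover $T$.

The convex hull in the definition of $\Sigma_{U,V}$ is a product of two permutahedra: that of $(\lambda_i)_{i\in V}$ in the coordinates $U$, and that of $(\lambda_i)_{i\notin V}$ in the coordinates $U^c$. These products are the polytopes $\conv(W\cdot\sigma(\lambda))$ of \cite{BGR}, with $W$ the stabilizer of $U$. The complex $\mathcal{T}^{(k)}$ is the subdivision of $T$ by the walls. Its maximal cones are the closures of the connected components of $T\setminus\Sigma$. A wall need not fill $H_{U,V}\cap T$, so such a cone may contain several regions.

A \emph{quasipolynomial} on a lattice is a function that is polynomial on each coset of some sublattice of finite index. It is determined by its values in any nonempty open cone, since such a cone contains arbitrarily large grids from every coset.

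\section{A partition function from tableaux}\label{sec:single}

For an integer matrix $E$ whose kernel contains no nonzero nonnegative vector, let $\phi_E(b)$ be the number of nonnegative integer solutions of $Ex=b$. The next theorem is not used in our proof of polynomiality, but it is the source of the complex $\mathcal{C}^{(k)}$. The use of slack variables comes from \cite{BGR}. In the usual tableau coordinates, their elimination and change of variables are unnecessary.

\begin{theorem}\label{thm:single}
There are integer matrices $E_k$ and $B_k$ such that $m_\lambda(\beta)=\phi_{E_k}\bigl(B_k\binom{\lambda}{\beta}\bigr)$ for all $(\lambda,\beta)\in\Upsilon$ with $\lambda$ dominant.
\end{theorem}

\begin{proof}
The multiplicity counts semistandard tableaux of shape $(\lambda_i-\lambda_k)_i$ and content $(\beta_j-\lambda_k)_j$ \cite{Fulton}. Record the number $a_{ij}$ of entries $j$ in row $i$, for $i,j\in[k]$. The tableaux then correspond to the nonnegative integer solutions $(a,s)$ of
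\[
\sum_j a_{ij}=\lambda_i-\lambda_k,\qquad
\sum_i a_{ij}=\beta_j-\lambda_k,\qquad
\sum_{l<j}a_{il}-\sum_{l\leq j}a_{i+1,l}-s_{ij}=0\quad(i<k),
\]
where the last equations say that columns increase strictly. The left sides define $E_k$ and the right sides define $B_k$. If the right sides vanish, nonnegativity forces $a=0$ and then $s=0$.
\end{proof}

The complex $\mathcal{C}^{(k)}$ of \cite{BGR} is the pullback under $B_k$ of the chamber complex of $\phi_{E_k}$, for their choice of matrices. Thus it consists of rational polyhedral cones in $T$, each carrying a quasipolynomial that gives the multiplicities. Theorem~\ref{thm:main}(b) applies to every such cone, so the choice of matrices will not matter.

\section{The Kostant partition function and its zonotope}\label{sec:zonotope}

A \emph{tope} is a connected component of the complement in $\tst$ of the hyperplanes $x_U=0$, for $\emptyset\neq U\subsetneq[k]$. The \emph{zonotope} of $X\subseteq\Delta_+$ is $Z(X)=\sum_{\alpha\in X}[0,1]\,\alpha$. Sums and differences of sets are taken elementwise. We view $X$ as a graph on $[k]$, the root $e_i-e_j$ being the edge $ij$. Every spanning tree is a basis of the lattice $\Lambda_R$, because each root is a signed sum of the edges along a path in the tree.

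\begin{lemma}[Dahmen-Micchelli]\label{lem:DM}
Let $\tope$ be a tope and $X\subseteq\Delta_+$. On the lattice points of $\tope-Z(X)$, the function $K_X$ agrees with a polynomial of degree at most $d=|X|-(k-1)$. (For $d<0$ this means the zero polynomial.)
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X$ is disconnected, it lies in a hyperplane $x_U=0$. Then $K_X$ vanishes off this hyperplane and $\tope-Z(X)$ does not meet it, so the zero polynomial works.

Otherwise, take a spanning tree $S\subseteq X$ and use it to identify $\Lambda_R$ with $\mathbb{Z}^{k-1}$. Write $\nabla_\alpha f(v)=f(v)-f(v-\alpha)$. For $\alpha\in S$, separating the expressions that use $\alpha$ from those that do not gives $\nabla_\alpha K_X=K_{X\setminus\alpha}$. By induction, this agrees on $\tope-Z(X\setminus\alpha)$ with a polynomial $p_\alpha$ of degree less than $d$.

Choose a lattice translate $G$ of $\{0,\ldots,d\}^{k-1}$ inside $\tope$. Let $p$ be the polynomial of degree at most $d$ in each coordinate that equals $K_X$ on $G$. The polynomials $\nabla_\alpha p$ and $p_\alpha$ agree on the grid $G\cap(G+\alpha)$. Both have degree less than $d$ in the $\alpha$-coordinate and at most $d$ in the others, so they are equal. As this holds for all $\alpha\in S$, the total degree of $p$ is at most $d$. Moreover, $f=K_X-p$ satisfies
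\begin{equation}\label{eq:step}
f(v)=f(v-\alpha)\qquad\text{for }\alpha\in S\text{ and lattice points }v\in\tope-Z(X\setminus\alpha).
\end{equation}

Consider the open convex set $D=\tope-Z(X\setminus S)$. A lattice point $v$ lies in $\tope-Z(X)$ exactly when its unit cube $v+Z(S)$ meets $D$. The cubes of $v$ and $v-\alpha$ share the facet $v+Z(S\setminus\alpha)$, and \eqref{eq:step} says that $f(v)=f(v-\alpha)$ whenever this facet meets $D$. Any two cubes meeting $D$ are joined by a generic segment in $D$, which passes from cube to cube through facets. So $f$ is constant on the lattice points of $\tope-Z(X)$. It vanishes on $G$, so the constant is zero.
\end{proof}

From now on $Z=Z(\Delta_+)$, and $p_\tope$ is the polynomial that gives $K$ on $\tope-Z$. Its degree is at most $\binom k2-(k-1)=\binom{k-1}2$. The set $Z-\delta=\sum_{\alpha\in\Delta_+}[-\frac12,\frac12]\,\alpha$ is invariant under $\Sk$, which permutes the positive roots up to sign. Hence
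\begin{equation}\label{eq:sigmaZ}
\sigma Z=Z+\sigma\delta-\delta\qquad\text{for all }\sigma\in\Sk .
\end{equation}

\section{Polynomiality on closed cones}\label{sec:poly}

\subsection{On a single region}

Let $C$ be a region and $\sigma\in\Sk$. Each form $(\sigma\lambda-\beta)_U=-\gamma_{U,\sigma^{-1}(U)}$ has a constant nonzero sign on $C$. So the unshifted vector $\sigma\lambda-\beta$ stays in one tope $\tope(C,\sigma)$ as $(\lambda,\beta)$ ranges over $C$. Define
\begin{equation}\label{eq:PC}
P_C(\lambda,\beta)=\sum_{\sigma\in\Sk}\mathrm{sgn}(\sigma)\,p_{\tope(C,\sigma)}(v_\sigma).
\end{equation}
This is a polynomial of total degree at most $\binom{k-1}{2}$.

\begin{proposition}\label{prop:closed}
If $C$ is an inner region, then $m_\lambda(\beta)=P_C(\lambda,\beta)$ for all $(\lambda,\beta)\in\overline{C}\cap\Upsilon$.
\end{proposition}

\begin{proof}
Take any $(\lambda',\beta')\in C$ and $\sigma\in\Sk$. The coefficient of the simple root $\alpha_i$ in $\lambda'-\sigma^{-1}\beta'$ is $\lambda'_{[i]}-\beta'_{\sigma([i])}$, which is nonnegative by \eqref{eq:T}. After scaling $(\lambda',\beta')$ down, we therefore have $\lambda'-\sigma^{-1}\beta'\in Z$. By \eqref{eq:sigmaZ}, there is $z\in Z$ with $\sigma\lambda'-\beta'=z+\sigma\delta-\delta$. Since $\overline C+C\subseteq C$,
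\[
v_\sigma+z=\sigma(\lambda+\lambda')-(\beta+\beta')\in\tope(C,\sigma).
\]
Lemma~\ref{lem:DM} now gives $K(v_\sigma)=p_{\tope(C,\sigma)}(v_\sigma)$, so \eqref{eq:kostant} and \eqref{eq:PC} agree term by term.
\end{proof}

The closed inner regions and their faces thus already form a complex of convex cones on which the multiplicities are polynomial. It remains to pass to the particular complexes of \cite{BGR}.

\subsection{Between the walls}

\begin{lemma}\label{lem:glue}
Let $q$ be an interior point of $T$ that lies on $H_{U,V}$ and on no other hyperplane of the arrangement, and let $C$, $C'$ be the regions on its two sides. If $q\notin\Sigma_{U,V}$, then $P_C=P_{C'}$.
\end{lemma}

\begin{proof}
It is enough to show that one polynomial gives the multiplicities on $C\cup C'$. Apply \eqref{eq:rado} to the two permutahedra that define the wall. Both equalities hold at $q$, so one of the inequalities fails. After replacing $(U,V)$ by $(U^c,V^c)$ if necessary, we get a nonempty $I\subset U$ such that
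\[
\beta_I>\lambda_J\qquad\text{for all }J\subset V\text{ with }|J|=|I|.
\]
These inequalities hold at $q$, and hence throughout $C$ and $C'$. Permuting the coordinates of $\beta$ preserves the multiplicities and permutes the regions and walls, so we may assume that $I=[r]$. Then $\alpha_I\geq0$ for every positive root $\alpha$, so $K(v)=0$ whenever $v_I<0$.

If $\sigma(V)=U$, then $J=\sigma^{-1}(I)$ lies in $V$, and on $C\cup C'$ we have
\[
(v_\sigma)_I=(\lambda_J-\beta_I)+(\delta_J-\delta_I)<0 .
\]
So this term of \eqref{eq:kostant} vanishes on both regions. If $\sigma(V)\neq U$, then no form $(\sigma\lambda-\beta)_{U'}$ vanishes at $q$, so $\tope(C,\sigma)=\tope(C',\sigma)$. By the proof of Proposition~\ref{prop:closed}, this term is given by the same polynomial on both regions.
\end{proof}

\begin{theorem}\label{thm:main}
On every closed cone of $\mathcal{T}^{(k)}$ or $\mathcal{C}^{(k)}$, the multiplicity $m_\lambda(\beta)$ is given by a polynomial in $(\lambda,\beta)$ of total degree at most $\binom{k-1}{2}$. More precisely:
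\begin{itemize}
\item[(a)] For each connected component $\Omega$ of $T\setminus\Sigma$, one of the polynomials \eqref{eq:PC} equals $m_\lambda(\beta)$ on all of $\overline\Omega\cap\Upsilon$.
\item[(b)] If a quasipolynomial gives the multiplicities on a rational polyhedral cone $\tau\subseteq T$, then it agrees with one of the polynomials \eqref{eq:PC} on $\Upsilon\cap\mathrm{span}(\tau)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Given $q\in T\setminus\Sigma$, take an open ball $N$ around $q$ that misses $\Sigma$. Any two inner regions meeting $N$ are joined by a generic segment in the convex set $N\cap\mathrm{int}\,T$, which crosses the hyperplanes one at a time. By Lemma~\ref{lem:glue}, all these regions have the same polynomial. This polynomial is a locally constant function of $q$, so it takes a single value $P_\Omega$ on $\Omega$. The closures of the finitely many inner regions $C$ with $P_C=P_\Omega$ cover $\Omega$, and hence $\overline\Omega$. Now apply Proposition~\ref{prop:closed}.

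(b) Finitely many closed inner regions cover $\tau$, so one of them, say $\overline C$, contains a subcone of $\tau$ that is nonempty and open in $\mathrm{span}(\tau)$. The quasipolynomial equals $P_C$ on the lattice points of that subcone, and therefore on $\Upsilon\cap\mathrm{span}(\tau)$.
\end{proof}

In particular, for every $(\lambda,\beta)\in T\cap\Upsilon$, the function $t\mapsto m_{t\lambda}(t\beta)$ is a polynomial of degree at most $\binom{k-1}{2}$ on the nonnegative integers. Fixing $\lambda$ instead gives the domains in a weight diagram.

\begin{corollary}\label{cor:domains}
Let $\lambda$ be any dominant weight. Remove from its permutahedron all the polytopes $\conv\{\sigma\lambda : \sigma(V)=U\}$, and let $R$ be a connected component of what remains. Then $m_\lambda$ agrees with a polynomial $p_R$ on $\overline R\cap(\lambda+\Lambda_R)$.
\end{corollary}

\begin{proof}
The connected set $\{\lambda\}\times R$ lies in one component $\Omega$ of $T\setminus\Sigma$. Take $p_R=P_\Omega(\lambda,\cdot)$.
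\end{proof}

\begin{remark}
By Heckman's theorem \cite{Heckman}, quoted as \cite[Theorem 3.1]{BGR}, the removed polytopes form the set of singular values of the moment map of the coadjoint orbit of $\lambda$. The sets $R$ are thus the Duistermaat-Heckman domains, and the corollary is the content of \cite[Theorem 3.2]{BGR}. That these domains are maximal for $m_\lambda$ is stated there as a conjecture, which we do not address.
\end{remark}

\section{Linear factors of the weight polynomials}\label{sec:factors}

For neighboring topes, the sets $\tope-Z$ overlap in a strip, on which the two polynomials must agree. Szenes and Vergne \cite{SV1} pointed out that this produces linear factors for partition functions. Formula \eqref{eq:PC} carries their observation over to the multiplicities, and treats the boundary and the interior of the permutahedron together.

For $V\subset[k]$ of size $j$, put $h=j(k-j)/2$ and
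\[
s^-=\#\{a<b : a\in V,\ b\notin V\}=h+\delta_V,\qquad
s^+=\#\{a<b : a\notin V,\ b\in V\}=h-\delta_V .
\]

\begin{theorem}\label{thm:factors}
Let $C$ and $C'$ be regions sharing a facet in $H_{U,V}$, and let $\gamma=\gamma_{U,V}$. Then $P_C-P_{C'}$ is divisible by the $j(k-j)-1$ linear factors
\[
\gamma-s^-+1,\quad\gamma-s^-+2,\quad\ldots,\quad\gamma+s^+-1 .
\]
If $C'$ is not inner, then $P_{C'}=0$, so these factors divide $P_C$.
\end{theorem}

\begin{proof}
The factors are the forms $\gamma-i$ for the integers $i$ with $|\delta_V-i|<h$. Since $\gamma$ maps $\Upsilon$ onto $\mathbb{Z}$, it suffices to show that $P_C=P_{C'}$ at every $(\lambda,\beta)\in\Upsilon$ where $\gamma=i$.

Only the terms of \eqref{eq:PC} with $\sigma(V)=U$ can differ. For such a term, the topes $\tope=\tope(C,\sigma)$ and $\tope'=\tope(C',\sigma)$ share a facet in $x_U=0$. Choose $u\in\Lambda_R$ in its relative interior. On $Z-\delta$ the form $x_U$ ranges over $[-h,h]$, while $(v_\sigma+\delta)_U=\delta_V-i$. So $x_U$ takes both signs on $v_\sigma+Z$, and $v_\sigma+nu+Z$ meets both topes for all large integers $n$. By Lemma~\ref{lem:DM}, $p_\tope(v_\sigma+nu)=p_{\tope'}(v_\sigma+nu)$ for these $n$. Both sides are polynomial in $n$, so they also agree at $n=0$.

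Suppose that $C'$ is not inner, and let $(\lambda,\beta)\in C'\cap\Upsilon$. For large $n$, every vector $v_\sigma$ attached to $(n\lambda,n\beta)$ lies in $\tope(C',\sigma)$. Hence $P_{C'}(n\lambda,n\beta)=m_{n\lambda}(n\beta)$, which is zero because $n\beta$ is outside the permutahedron of $n\lambda$. This polynomial in $n$ then vanishes at $n=1$ as well, so $P_{C'}=0$.
\end{proof}

Call $\lambda$ generic if distinct subsets $V$ of the same size have distinct sums $\lambda_V$. A general point of a facet of a domain $R$ then lies on only one $H_{U,V}$. Specializing $\lambda$ in the theorem gives the factors of the jump $p_{R_1}-p_{R_2}$ between adjacent domains, which is \cite[Theorem 6.5]{BGR}.

On a facet of the permutahedron, $V$ is an initial or a final segment of $[k]$, so $s^+=0$ or $s^-=0$. Then $p_R$ is divisible by $\gamma-i$ for all $0<i<j(k-j)$, or by $\gamma+i$ for all these $i$. This is \cite[Theorem 6.2]{BGR}. Here it is enough that $\lambda$ have distinct coordinates, since the largest and smallest sums $\lambda_V$ of each size are then attained only once. Some hypothesis of this kind is needed: all the weights of a symmetric power of $\mathbb{C}^3$ have multiplicity $1$.

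\section{An example for $\sln{3}$ ($A_2$)}

Write $v=a\alpha_1+b\alpha_2$. There are six topes. The polynomial $p_\tope$ is $b+1$ on the tope $a>b>0$, it is $a+1$ on the tope $b>a>0$, and it is zero on the other four.

Let $C$ be the inner region on which $\beta_1,\beta_2,\beta_3$ all exceed $\lambda_2$. Only the identity and the transposition $(2\ 3)$ contribute to \eqref{eq:PC}, both with the tope $a>b>0$. Their values of $b$ are $\beta_3-\lambda_3$ and $\beta_3-\lambda_2-1$, so
\[
P_C=(\beta_3-\lambda_3+1)-(\beta_3-\lambda_2)=\lambda_2-\lambda_3+1 .
\]
This is the familiar constant multiplicity on the central triangle of the weight diagram. On the facet $\beta_3=\lambda_2$ of $C$, the $\delta$-shift gives the second term the value $b=-1$, which takes its argument outside the closure of its tope. The argument still lies in $\tope-Z$, and the polynomial $b+1$ still gives the correct value $K=0$.

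\end{document}
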